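\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,amsfonts,times}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\II{\mathcal I}
\def\NN{\mathcal N}
\def\MM{\mathcal M}
\def\Ec{\mathcal E}
\def\Lc{\mathcal L}
\def\FF{\mathcal F}
\def\Per{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Brenier maps solve the vector-valued Gaussian isoperimetric and noise stability problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal correlation of a probability measure $\nu$ on $\RR^m$ with the Gaussian measure is
$$
\II(\nu)=\sup\EE\langle G,V\rangle ,
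$$
where the supremum runs over all couplings of a standard Gaussian vector $G$ with a vector $V$ of law $\nu$. We prove that every map $f:\RR^n\to\RR^m$ which pushes the Gaussian measure forward to $\nu$ satisfies $\int\|\nabla f\|_1\,d\gamma\ge\II(\nu)$, where $\|\cdot\|_1$ is the nuclear norm. The Brenier map attains equality. This is the small-noise limit of a noise stability inequality which is exact at every correlation.

Maps with two values give the Gaussian isoperimetric inequality and a case of Borell's inequality. Maps into the vertices of a regular simplex give the multi-bubble theorem of Milman and Neeman. General finite sets give the solution of the Gaussian partition problem for any number of cells, any volumes and any Euclidean surface tensions. We also show that, for three or more cells, our notion of stability is essentially the only one for which simplicial partitions are optimal at all volumes.

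Both inequalities hold on every weighted Riemannian manifold with Bakry--\'Emery curvature at least $1$. This extends the L\'evy--Gromov type theorem of Bakry and Ledoux from sets to partitions and maps.
\end{abstract}

\section{Introduction}

This paper concerns \emph{isoperimetry} and \emph{noise stability} in Gauss space when a set is replaced by a partition into many sets, or by a vector-valued map. Write $\gamma=\gamma^n$ for the standard Gaussian measure on $\RR^n$. By the theorem of Sudakov--Tsirelson \cite{ST} and Borell \cite{Bor1}, a half-space has the least Gaussian surface area among sets of its measure. Borell \cite{Bor2} later found a version with a positive amount of noise: a half-space also maximizes the probability of containing two positively correlated Gaussian vectors. Bakry and Ledoux \cite{BL} showed that the Gaussian isoperimetric bound holds for every diffusion with curvature at least $1$.

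Eldan \cite{El} gave a proof of Borell's theorem by stochastic calculus. He follows the martingale $S_t=\PP(W_1\in A\,|\,\FF_t)$, where $W_t$ is a Brownian motion, and uses one geometric fact: among sets of a given measure, half-spaces have the longest Gaussian first moment. His argument shows that half-spaces maximize $\EE\,\phi(S_\rho)$ for convex $\phi$. It also leads to robustness estimates which sharpen those of Mossel and Neeman \cite{MoN}.

Much less is known about partitions into $k\ge3$ sets. Milman and Neeman \cite{MN} proved that, for $k\le n+1$, the Gaussian perimeter at given volumes is minimized by the Voronoi cells of $k$ equidistant points. Their proof uses the regularity theory of minimal clusters and the translations of $\RR^n$. For positive noise, Isaksson and Mossel \cite{IM} conjectured that the same partition maximizes the probability that two correlated vectors fall in the same cell, provided that the volumes are equal. Heilman \cite{He} proved this for three sets and correlations up to $2/5$. For unequal volumes the statement is false, as shown by Heilman, Mossel and Neeman \cite{HMN}. To our knowledge, no exact analogue of Borell's theorem for general volumes has been found, even for three sets, and neither has an analogue of the Bakry--Ledoux theorem. \\

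We have three aims. The first is to find the exact analogue of Borell's theorem. It turns out to concern arbitrary maps into $\RR^m$, and its extremizers are optimal transport maps. The second is to deduce a sharp isoperimetric inequality for such maps, which contains the multi-bubble theorem and its extension to unequal surface tensions. The third is to prove both inequalities under a curvature bound. No regularity theory for minimizers is used. \\

We need some definitions. For a probability measure $\nu$ on $\RR^m$ with finite second moment, put
\begin{equation}\label{defI}
\II(\nu)=\sup\bigl\{\EE\langle G,V\rangle;\ G\sim\gamma^m,\ V\sim\nu\bigr\}.
\end{equation}
By Brenier's theorem \cite{Br,Vi}, there is a convex function $\psi$ such that $\nabla\psi$ pushes $\gamma^m$ forward to $\nu$, and any such function satisfies $\II(\nu)=\EE\langle G,\nabla\psi(G)\rangle$. We call $f:\RR^n\to\RR^m$ a \emph{Brenier map} if $f(x)=\nabla\psi(Ox)$ almost everywhere, where $\psi$ is convex and $OO^T=\mathrm{Id}_m$. For $n\ge m$, every $\nu$ is the law of a Brenier map. If $\nu$ is the law of the indicator of a set of measure $s$, then $\II(\nu)$ is the Gaussian surface area of a half-space of measure $s$.

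Let $X,Y$ be independent standard Gaussian vectors in $\RR^n$, let $0<\rho<1$ and let $f\in L^2(\gamma;\RR^m)$. Denote by $\nu_x$ the law of $f(\sqrt\rho\,x+\sqrt{1-\rho}\,Y)$, and define
$$
\NN_\rho(f)=\EE\,\II(\nu_X).
$$
This is the uncertainty about the value of $f$ that remains after a noisy copy of its argument has been observed. Thus stable maps have small $\NN_\rho$. For $f=\mathbf 1_A$, the quantity $-\NN_\rho(f)$ is the $\phi$-stability of \cite{El}, with $-\phi$ the Gaussian isoperimetric profile.

\begin{theorem}\label{thm1}
Let $n,m\ge1$, let $0<\rho<1$ and let $f\in L^2(\gamma^n;\RR^m)$ have law $\nu$. Then
\begin{equation}\label{main1}
\NN_\rho(f)\ \ge\ \sqrt{1-\rho}\ \II(\nu).
\end{equation}
Equality holds for Brenier maps. If the support of $\nu$ consists of $m+1$ affinely independent points, then equality holds only for Brenier maps.
\end{theorem}

For the second theorem, let $(\MM,g)$ be a complete connected Riemannian manifold without boundary. Let $\mu=e^{-U}\mathrm{vol}$ be a probability measure on it, with $U$ smooth and
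\begin{equation}\label{CD}
\mathrm{Ric}+\nabla^2U\ge g .
\end{equation}
Gauss space is one example. Let $p_t(x,\cdot)$ be the transition probabilities of the diffusion generated by $\Delta-\langle\nabla U,\nabla\rangle$, and let $f_\#$ denote the push-forward by $f$. The nuclear norm $\|\cdot\|_1$ of a linear map is the sum of its singular values.

\begin{theorem}\label{thm2}
Assume \eqref{CD}, and let $f\in L^2(\mu;\RR^m)$ have law $\nu$. Then for all $t>0$,
\begin{equation}\label{main2}
\int\II\bigl(f_\#p_t(x,\cdot)\bigr)\,d\mu(x)\ \ge\ \sqrt{1-e^{-2t}}\ \II(\nu).
\end{equation}
If $f$ is locally Lipschitz, then
\begin{equation}\label{main3}
\int\|\nabla f\|_1\,d\mu\ \ge\ \II(\nu).
\end{equation}
The same holds for maps of locally bounded variation, with the left side read as the total variation of the measure $e^{-U}\nabla f$ in the nuclear norm.
\end{theorem}

In Gauss space, Brenier maps give equality in \eqref{main3}. Indeed, $\nabla^2\psi$ is positive semi-definite, so its nuclear norm is $\Delta\psi$, and $\EE\,\Delta\psi(G)=\EE\langle G,\nabla\psi(G)\rangle$. Hence the Brenier map has the least total variation among all maps with its law, from Gauss spaces of all dimensions. \\

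Now consider maps with finitely many values $d_1,\dots,d_k\in\RR^m$. For a partition $A=(A_1,\dots,A_k)$ of $\MM$ into sets of locally finite perimeter, define
$$
\Per_d(A)=\sum_{i<j}|d_i-d_j|\int_{\partial^*A_i\cap\partial^*A_j}e^{-U}\,d\mathcal H^{\dim\MM-1},
$$
where $\partial^*$ is the reduced boundary. The numbers $|d_i-d_j|$ are the \emph{surface tensions}. Tensions of this form go back to the paired calibrations of Lawlor and Morgan \cite{LM}. If the points are distinct and $v$ is a positive probability vector, then the Brenier map onto $\sum v_i\delta_{d_i}$ takes the value $d_i$ on a polyhedron
\begin{equation}\label{laguerre}
B_i=\bigl\{x\in\RR^m;\ \langle d_i,x\rangle+a_i\ge\langle d_j,x\rangle+a_j\ \text{ for all }j\bigr\},\qquad\gamma^m(B_i)=v_i .
\end{equation}
We call $B=(B_1,\dots,B_k)$ the \emph{Laguerre partition} with measures $v$.

\begin{corollary}\label{cor}
Assume \eqref{CD}. For any $d_1,\dots,d_k\in\RR^m$ and any partition $A$ as above with $\mu(A_i)=v_i>0$,
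\begin{equation}\label{main4}
\Per_d(A)\ \ge\ \II\Bigl(\sum_iv_i\delta_{d_i}\Bigr).
\end{equation}
For distinct points, the right side equals $\Per_d(B)$, computed in $(\RR^m,\gamma^m)$. If $\MM$ is Gauss space, $k=m+1$ and the points are affinely independent, then equality holds only when $A_i=O^{-1}(B_i)$ up to null sets, for some $O$ with $OO^T=\mathrm{Id}_m$.
\end{corollary}

\begin{remark}
For the vertices of a regular simplex in Gauss space, this is the theorem of Milman and Neeman, including uniqueness. Any three tensions satisfying the strict triangle inequalities are the side lengths of a triangle, so the corollary solves the Gaussian double-bubble problem for immiscible fluids. The Euclidean version of that problem was solved by Lawlor \cite{La}. The number of cells is not restricted by the dimension: for instance, every Laguerre partition of the Gaussian plane is a global minimizer for its own tensions and volumes. Finally, with equal tensions, the corollary says that a partition of any manifold satisfying \eqref{CD} has at least the perimeter of the Gaussian multi-bubble with the same volumes.
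\end{remark}

The paper is organized as follows. Section \ref{sec2} derives \eqref{main1} from an estimate for centroids, which is proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorem \ref{thm2}, of Corollary \ref{cor} and of the uniqueness statements. Two elementary proofs are left to the appendix.

\bigskip
Throughout, $\Delta_k$ is the simplex of probability vectors in $\RR^k$, $\Delta_k^\circ$ is its relative interior, $e_1,\dots,e_k$ are its vertices, and $\Ec=\{z\in\RR^k;\ \sum z_i=0\}$. A symmetric operator on $\Ec$ is identified with a symmetric $k\times k$ matrix with zero row sums. Positivity and inverses of such operators refer to $\Ec$. We write $\II(V)$ for $\II$ of the law of $V$. It is immediate from \eqref{defI} and the Cauchy--Schwarz inequality that
\begin{equation}\label{lip}
\II(sV+b)=s\,\II(V)\quad(s\ge0,\ b\in\RR^m),\qquad|\II(V)-\II(V')|\le\sqrt{m\,\EE|V-V'|^2}.
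\end{equation}

\subsection{Discussion}

One may ask why stability should be measured by $\II$, since for two sets every convex function works. For three or more sets there is no choice. Given a partition $A$ of $\RR^n$, let $S_\rho\in\Delta_k$ be the vector of conditional probabilities $\PP(\sqrt\rho X+\sqrt{1-\rho}\,Y\in A_i\,|\,X)$.

\begin{proposition}\label{propunique}
Let $k\ge3$ and let $d_1,\dots,d_k\in\RR^{k-1}$ be affinely independent. Let $\phi$ be continuous on $\Delta_k$ and $C^3$ on $\Delta_k^\circ$. Suppose that for all $v\in\Delta_k^\circ$ and $0<\rho<1$, the Laguerre partition minimizes $\EE\,\phi(S_\rho)$ among partitions of $\RR^{k-1}$ with measures $v$. Then $\phi(v)$ is the sum of an affine function and a non-negative multiple of $\II(\sum v_i\delta_{d_i})$.
\end{proposition}

The usual noise stability corresponds to $\phi(v)=-|v|^2$, which is not of this form, in agreement with \cite{HMN}. We stress that Theorem \ref{thm1} does not settle the equal-volume conjecture of \cite{IM}, which concerns that quadratic functional. Nor do we determine the equality cases for general $\nu$, or obtain the dimension-dependent comparison with the sphere when $\mathrm{Ric}\ge\dim\MM-1$. \\

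The proof combines several existing ideas. The martingale, and its control through first moments, are from \cite{El}. The passage from a gradient bound to isoperimetry under \eqref{CD} follows \cite{BL}. The formula for the Hessian of the profile in Lemma \ref{lemJ} is, for equal tensions, in \cite{MN}. The idea that the optimal transport value is \emph{concave in the Gram matrix} of the points $d_i$, and that this bounds first moments, is taken from the recent preprint \cite[Section 3]{Crit}, where it is used on the sphere for the spherical and Euclidean multi-bubble inequalities. Propositions \ref{propcentroid} and \ref{propconcave} below are Gaussian counterparts of that result, and we give them a self-contained proof. A related comparison for Gaussian maxima is due to Mulgund \cite{Mu}. Our proof of concavity applies H\"ormander's $L^2$ method to a matrix weight, in the manner of Raufi \cite{Ra} and Cordero-Erausquin \cite{CE}. Inequalities of a similar kind on the interfaces of a partition appear in the work of Milman and Xu \cite{MX}.

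\section{Proof of Theorem \ref{thm1}}\label{sec2}

In this section we prove \eqref{main1}, assuming the centroid estimate, and check that Brenier maps give equality. Uniqueness is treated in Subsection \ref{subeq}.

\subsection{The process $S_t$}

Let $A_1,\dots,A_k$ be a partition of $\RR^n$ into $k\ge2$ sets of positive measure, and put $h=(\mathbf 1_{A_1},\dots,\mathbf 1_{A_k})$. Let $W_t$ be a standard Brownian motion in $\RR^n$ with filtration $\FF_t$, and define
$$
S_t=\EE[h(W_1)\,|\,\FF_t]=\int h\bigl(W_t+\sqrt{1-t}\,y\bigr)\,d\gamma(y),\qquad0\le t<1 .
$$
This is a continuous martingale with values in $\Delta_k^\circ$. Differentiating the Gaussian kernel and applying It\^o's formula, as in \cite[Section 2]{El}, gives
\begin{equation}\label{dS}
dS_t=\frac{M_t\,dW_t}{\sqrt{1-t}},\qquad M_t=\int h\bigl(W_t+\sqrt{1-t}\,y\bigr)\,y^T\,d\gamma(y).
\end{equation}
The rows of the $k\times n$ matrix $M_t$ are the first moments of the sets $(A_i-W_t)/\sqrt{1-t}$, whose measures are the coordinates of $S_t$. Its columns lie in $\Ec$.

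We will evaluate the following function along this process. For a positive semi-definite operator $Q$ on $\Ec$, let $\xi_Q$ be a centered Gaussian vector in $\Ec$ with covariance $Q$. For $v\in\Delta_k$, put
\begin{equation}\label{defJ}
J(Q,v)=\inf_{a\in\Ec}\Bigl\{\EE\max_i(\xi_Q+a)_i-\langle a,v\rangle\Bigr\}.
\end{equation}
Given points $d_1,\dots,d_k\in\RR^m$, let $D$ be the matrix with rows $d_i-\frac1k\sum_jd_j$. Kantorovich duality \cite{Vi} says that
\begin{equation}\label{dual}
\II\Bigl(\sum_iv_i\delta_{d_i}\Bigr)=J(DD^T,v).
\end{equation}
Every $Q$ arises in this way, and $DD^T$ is positive definite exactly when the points are affinely independent. The proof of the next lemma is in the appendix.

\begin{lemma}\label{lemJ}
The function $J$ is continuous and non-negative, and $J(s^2Q,v)=sJ(Q,v)$ for $s\ge0$. For $v\in\Delta_k^\circ$, the infimum in \eqref{defJ} is attained. On the set where $Q>0$ and $v\in\Delta_k^\circ$, the function $J$ is smooth, and there is an operator $L=L(Q,v)>0$ on $\Ec$ with
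\begin{equation}\label{derJ}
\nabla_v^2J=-L^{-1},\qquad\nabla_QJ=\tfrac12L,\qquad J=\Tr(LQ).
\end{equation}
Suppose that $Q=DD^T$ comes from affinely independent points of $\RR^{k-1}$. Let $B$ be the Laguerre partition with measures $v$, and let $\sigma_{ij}$ be the Gaussian surface area of $B_i\cap B_j$. Then all $\sigma_{ij}$ are positive,
\begin{equation}\label{formL}
L=\sum_{i<j}\frac{\sigma_{ij}}{|d_i-d_j|}(e_i-e_j)(e_i-e_j)^T,
\end{equation}
and the rows of $LD$ are the first moments $\int_{B_i}x\,d\gamma$.
\end{lemma}

\subsection{Overview of the main steps}

If $f=d_i$ on $A_i$ and $Q=DD^T$, then $\NN_\rho(f)=\EE J(Q,S_\rho)$. By \eqref{dS} and \eqref{derJ}, the drift of $J(Q,S_t)$ is
$$
-\frac{\Tr(M_t^TL^{-1}M_t)}{2(1-t)},\qquad L=L(Q,S_t).
$$
For the Laguerre partition we have $M_t=LD$, and the trace equals $J(Q,S_t)$. So we need to show that no other partition has larger first moments, when their size is measured by $L^{-1}$. For $k=2$ this is the fact about half-spaces used in \cite{El}.

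We state the estimate in a form which will also serve on manifolds. Call a random vector $\xi\in\RR^n$ \emph{dominated} if $\EE F(\xi)\le\int F\,d\gamma^n$ for every convex Lipschitz function $F$. Such a vector is centered.

\begin{proposition}[The centroid estimate]\label{propcentroid}
Let $\xi\in\RR^n$ be dominated, and let $\eta$ be a random element of $\Delta_k$ on the same probability space, with $\EE\eta=v\in\Delta_k^\circ$. Put $M=\EE[\eta\,\xi^T]$. Then for every $Q>0$,
$$
\Tr\bigl(M^TL(Q,v)^{-1}M\bigr)\le J(Q,v).
$$
\end{proposition}

The estimate bounds the drift of $J(Q,S_t)$ by a multiple of $J(Q,S_t)$ itself. For this reason we will not need the change of time used in \cite{El}.

\subsection{The proof}

Fix $Q>0$ and put $N_t=J(Q,S_t)/\sqrt{1-t}$. On $[0,\rho]$ this process is bounded. By It\^o's formula, \eqref{dS} and \eqref{derJ}, it is the sum of a local martingale and the integral of
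\begin{equation}\label{drift}
\frac{J(Q,S_t)-\Tr\bigl(M_t^TL(Q,S_t)^{-1}M_t\bigr)}{2(1-t)^{3/2}} .
\end{equation}
This expression is non-negative, by Proposition \ref{propcentroid} applied with $\xi=Y$ and $\eta=h(W_t+\sqrt{1-t}\,Y)$ for a fixed value of $W_t$. Localizing, and using bounded and monotone convergence, we get
\begin{equation}\label{deficit}
\frac{\EE J(Q,S_\rho)}{\sqrt{1-\rho}}-J(Q,S_0)=\EE\int_0^\rho\frac{J(Q,S_t)-\Tr\bigl(M_t^TL(Q,S_t)^{-1}M_t\bigr)}{2(1-t)^{3/2}}\,dt\ \ge\ 0 .
\end{equation}
Since $J$ is continuous, the left side is also non-negative when $Q$ is only semi-definite. By \eqref{dual}, this proves \eqref{main1} for maps with finitely many values; for constant maps it is trivial.

Such maps are dense in $L^2(\gamma;\RR^m)$. By \eqref{lip} and Jensen's inequality,
$$
|\NN_\rho(f)-\NN_\rho(f')|\le\sqrt m\,\|f-f'\|_{L^2(\gamma)},
$$
and the right side of \eqref{main1} obeys the same bound. Hence \eqref{main1} holds for all $f$.

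Finally, let $f$ be a Brenier map. Replacing $X,Y$ by $OX,OY$, we may assume that $n=m$ and $f=\nabla\psi$. For fixed $x$, the map $y\mapsto f(\sqrt\rho\,x+\sqrt{1-\rho}\,y)$ is again the gradient of a convex function, so it gives an optimal coupling for $\nu_x$. Put $Z=\sqrt\rho X+\sqrt{1-\rho}\,Y$. Since $\EE[Y|Z]=\sqrt{1-\rho}\,Z$,
$$
\NN_\rho(f)=\EE\langle Y,f(Z)\rangle=\sqrt{1-\rho}\ \EE\langle Z,f(Z)\rangle=\sqrt{1-\rho}\ \II(\nu).\eqno\square
$$

\section{The centroid estimate}\label{sec3}

We deduce Proposition \ref{propcentroid} from the following fact, whose proof takes up the two subsections below.

\begin{proposition}\label{propconcave}
For $v\in\Delta_k^\circ$, the function $Q\mapsto J(Q,v)$ is concave on the cone of positive semi-definite operators on $\Ec$.
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition \ref{propcentroid}}]
Write $L=L(Q,v)$. A concave function lies below its tangent planes. So by Lemma \ref{lemJ}, for every $Q'\ge0$ and $s>0$,
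$$
sJ(Q',v)\le J(Q,v)+\tfrac12\Tr\bigl(L(s^2Q'-Q)\bigr)=\tfrac12J(Q,v)+\tfrac12s^2\Tr(LQ').
$$
Optimizing over $s$ gives
\begin{equation}\label{tangent}
J(Q',v)^2\le J(Q,v)\Tr(LQ').
\end{equation}
The columns of $M$ lie in $\Ec$, because $\EE\xi=0$. Put $D'=L^{-1}M$ and $Q'=D'D'^T$, and let $\tau=\Tr(M^TL^{-1}M)$. Then $\tau=\Tr(LQ')$. For every $a\in\Ec$,
\begin{equation}\label{chain}
\tau=\EE\langle\eta,D'\xi+a\rangle-\langle a,v\rangle\le\EE\max_i(D'\xi+a)_i-\langle a,v\rangle\le\EE\max_i(\xi_{Q'}+a)_i-\langle a,v\rangle,
\end{equation}
where the last step uses that $\xi$ is dominated. Thus $\tau\le J(Q',v)$. By \eqref{tangent}, $\tau^2\le J(Q,v)\,\tau$, as required.
\end{proof}

\subsection{Calculation of the second derivative}

We first smooth the maximum. Let $\theta(z)=\log\sum_ie^{z_i}$ for $z\in\Ec$, and define $J_\theta$ as in \eqref{defJ}, with $\theta$ in place of the maximum. Since $\max_iz_i\le\theta(z)\le\max_iz_i+\log k$,
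$$
J(Q,v)=\lim_{\beta\to\infty}\beta^{-1}J_\theta(\beta^2Q,v).
$$
As $J$ is continuous, it suffices to show that $J_\theta(\cdot,v)$ is concave on the open cone $Q>0$.

Fix $Q>0$ and a symmetric operator $R$ on $\Ec$. For small $s$, put
$$
F(s,a)=\EE\,\theta(\xi_{Q+sR}+a)-\langle a,v\rangle,\qquad j(s)=\min_{a\in\Ec}F(s,a).
$$
The function $F$ is smooth, and it is coercive in $a$ because $v\in\Delta_k^\circ$. Its Hessian in $a$ is positive definite, since $\nabla^2\theta>0$ on $\Ec$. By the implicit function theorem, $j$ is smooth and
\begin{equation}\label{jpp}
j''(0)=\min_{c\in\Ec}\bigl\{F_{ss}+2\langle F_{sa},c\rangle+\langle F_{aa}c,c\rangle\bigr\},
\end{equation}
where the derivatives are taken at $s=0$ and at the minimizing $a$.

Write $\xi=\xi_Q$ and $H=\nabla^2\theta(\xi+a)$. We use orthonormal coordinates on $\Ec$, sum over repeated indices, and evaluate derivatives of $\theta$ at $\xi+a$. The heat equation gives
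$$
F_{ss}=\tfrac14R_{ip}R_{jq}\,\EE\,\partial_{ipjq}\theta,\qquad\langle F_{sa},c\rangle=\tfrac12R_{ip}c_j\,\EE\,\partial_{ipj}\theta,\qquad F_{aa}=\EE H .
$$
Let $y=Q^{-1}\xi$. Gaussian integration by parts gives
$$
\EE[y_pH_{ij}]=\EE\,\partial_{pij}\theta,\qquad\EE[y_py_qH_{ij}]=\EE\,\partial_{pqij}\theta+(Q^{-1})_{pq}\,\EE H_{ij}.
$$
Put $u=\frac12Ry$. Since mixed partial derivatives commute, we obtain
$$
\EE\langle Hu,c\rangle=\langle F_{sa},c\rangle,\qquad\EE\langle Hu,u\rangle=F_{ss}+\tfrac14\EE\Tr(Q^{-1}RHR).
$$
Now write $\xi=Q^{1/2}x$, with $x$ a standard Gaussian vector. Then $u=\frac12RQ^{-1/2}x$, and the last term above is $\EE\sum_l\langle H\partial_lu,\partial_lu\rangle$, where $\partial_l=\partial/\partial x_l$. So \eqref{jpp} becomes
\begin{equation}\label{jpp2}
j''(0)=\min_{c\in\Ec}\EE\bigl\langle H(u+c),u+c\bigr\rangle-\EE\sum_l\langle H\partial_lu,\partial_lu\rangle .
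\end{equation}

\subsection{Bounding the second derivative}

We must show that \eqref{jpp2} is non-positive. This is a Poincar\'e inequality for the Gaussian measure with the matrix weight $H$.

Let $z(x)=a+\sum_{l=1}^Nx_l\alpha_l$ be an affine map from $\RR^N$ to $\Ec$, and put $p_i(x)=e^{z_i(x)}/\sum_je^{z_j(x)}$. For $u\in\RR^k$, let $\tilde u$ be the vector with coordinates $u_i-\sum_jp_ju_j$. Then
$$
\langle u,w\rangle_x:=\langle\nabla^2\theta(z(x))u,w\rangle=\sum_ip_i(x)\,\tilde u_i\tilde w_i
$$
is an inner product on $\Ec$, namely the covariance with respect to $p(x)$. For maps $u,w:\RR^N\to\Ec$, write
$$
(u,w)=\int\langle u(x),w(x)\rangle_x\,d\gamma^N(x),\qquad\|u\|^2=(u,u),\qquad\|\nabla u\|^2=\sum_l\|\partial_lu\|^2 .
$$

\begin{lemma}\label{lempoincare}
For every smooth $u:\RR^N\to\Ec$ with $\|u\|<\infty$, one has $\min_{c\in\Ec}\|u+c\|^2\le\|\nabla u\|^2$.
\end{lemma}

\begin{proof}
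We have $\partial_lp_i=p_i\,(\tilde\alpha_l)_i$. Hence, for constant vectors $u,w\in\Ec$,
$$
\partial_l\langle u,w\rangle_x=\sum_ip_i\,(\tilde\alpha_l)_i\,\tilde u_i\tilde w_i=\langle u,\Gamma_lw\rangle_x ,
$$
where $\Gamma_l(x)w$ is the orthogonal projection onto $\Ec$ of the coordinatewise product $\tilde\alpha_l\tilde w$. Every coordinate of $\partial_r\tilde w$ equals $-\langle w,\alpha_r\rangle_x$, and the projection of $\tilde w$ onto $\Ec$ is $w$. The same holds for $\alpha_l$. Therefore
\begin{equation}\label{curv}
(\partial_r\Gamma_l)\,w=-\langle\alpha_l,\alpha_r\rangle_x\,w-\langle w,\alpha_r\rangle_x\,\alpha_l .
\end{equation}
The formal adjoint of $\partial_l$ with respect to $(\cdot,\cdot)$ is $\partial_l^*=x_l-\partial_l-\Gamma_l$, and
$$
\partial_r\partial_l^*-\partial_l^*\partial_r=\delta_{lr}-\partial_r\Gamma_l .
$$

Let $\Lc=\sum_l\partial_l^*\partial_l$. Take a smooth compactly supported map $w$, and put $w_l=\partial_lw$. Then
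\begin{equation}\label{bochner}
\|\Lc w\|^2=\sum_{l,r}(\partial_r\partial_l^*w_l,w_r)=\sum_{l,r}(\partial_rw_l,\partial_lw_r)+\|\nabla w\|^2-\sum_{l,r}\bigl((\partial_r\Gamma_l)w_l,w_r\bigr).
\end{equation}
The first sum on the right is non-negative, since $\partial_rw_l=\partial_lw_r$. By \eqref{curv}, the last term, including its sign, is the integral of
$$
\sum_{l,r}\Bigl(\langle\alpha_l,\alpha_r\rangle_x\langle w_l,w_r\rangle_x+\langle w_l,\alpha_r\rangle_x\langle\alpha_l,w_r\rangle_x\Bigr)=\frac12\Bigl|\sum_l(\alpha_l\otimes w_l+w_l\otimes\alpha_l)\Bigr|_x^2\ \ge\ 0 ,
$$
where $|\cdot|_x$ is the norm induced on $\Ec\otimes\Ec$. Thus $\|\nabla w\|\le\|\Lc w\|$.

Next we show that the maps $\Lc w$ are dense in the orthogonal complement of the constants. They clearly belong to it. Suppose that $\|\zeta\|<\infty$ and that $\zeta$ is orthogonal to all of them. Then $\Lc\zeta=0$ in the sense of distributions. The operator $\Lc$ has smooth coefficients and principal part $-\Delta$, so $\zeta$ is smooth. For a smooth compactly supported scalar function $\chi$, the identity $(\Lc\zeta,\chi^2\zeta)=0$ and the Cauchy--Schwarz inequality give
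$$
\sum_l\|\chi\,\partial_l\zeta\|^2\le4\sup|\nabla\chi|^2\,\|\zeta\|^2 .
$$
Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$, we see that $\zeta$ is constant. This proves the density.

Finally, choose $c$ so that $u+c$ is orthogonal to the constants. For every $w$ as above,
$$
(u+c,\Lc w)=\sum_l(\partial_lu,\partial_lw)\le\|\nabla u\|\,\|\nabla w\|\le\|\nabla u\|\,\|\Lc w\| .
$$
Letting $\Lc w$ tend to $u+c$ proves the lemma.
\end{proof}

By the lemma, applied with $z(x)=a+Q^{1/2}x$, the right side of \eqref{jpp2} is non-positive. This completes the proof of Proposition \ref{propconcave}, and hence of Proposition \ref{propcentroid} and of \eqref{main1}.

\begin{remark}
Up to normalization, $\theta$ is the potential of the Fubini--Study metric on $\mathbb{CP}^{k-1}$ in logarithmic coordinates. The positivity of the last term in \eqref{bochner} is the classical Nakano semi-positivity of the tangent bundle of projective space.
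\end{remark}

\section{The isoperimetric estimate}\label{sec4}

We now work on a manifold $\MM$ satisfying \eqref{CD}. Let $X_s$ be the diffusion generated by $\Delta-\langle\nabla U,\nabla\rangle$, and let $P_t$ be its semigroup. Under \eqref{CD}, the diffusion does not explode, $\mu$ is invariant, $P_th\to\int h\,d\mu$ in $L^2(\mu)$, and $|\nabla P_th|\le\sup|\nabla h|$; see \cite{Wa}.

We use the derivative formula of Bismut and Elworthy--Li \cite{EL}, \cite[Chapter 2]{Wa}, in the following form. Start the diffusion at $x$, and let $W_s$ be its driving Brownian motion in $T_x\MM$. There is an adapted process $R_s$ of linear maps of $T_x\MM$, with $\|R_s\|_{OP}\le e^{-s}$, such that
\begin{equation}\label{bismut}
\nabla P_th(x)=\frac1{\sqrt2}\,\EE\Bigl[h(X_t)\int_0^t\ell(s)R_s\,dW_s\Bigr].
\end{equation}
This holds for every smooth bounded function $h$ with bounded gradient and every continuous $\ell\ge0$ with $\int_0^t\ell=1$.

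\subsection{The heat flow}

Take $\ell(s)=2e^{2s}/(e^{2t}-1)$. Then \eqref{bismut} reads
\begin{equation}\label{bismut2}
\sqrt{e^{2t}-1}\ \nabla P_th(x)=\EE[h(X_t)\,\xi],\qquad\xi=\int_0^tb(s)K_s\,dW_s ,
\end{equation}
where $K_s=e^sR_s$ is a contraction and $b(s)=e^s\sqrt{2/(e^{2t}-1)}$, so that $\int_0^tb^2=1$.

The vector $\xi$ is dominated. To see this, take an independent Brownian motion $W'$ and put
$$
\xi'=\int_0^tb(s)(\mathrm{Id}-K_sK_s^T)^{1/2}\,dW_s' .
$$
By L\'evy's characterization, $\xi+\xi'$ is a standard Gaussian vector. Since $\EE[\xi'\,|\,W]=0$, Jensen's inequality gives the claim.

Fix $Q>0$. Let $h:\MM\to\Delta_k^\circ$ be smooth and constant outside a compact set, and put $u_t=P_th$. All values of $u_t$ lie in a fixed compact subset of $\Delta_k^\circ$, on which $J(Q,\cdot)$ is smooth. Regard $\nabla u_t(x)$ as a matrix with $k$ rows. By \eqref{bismut2} and Proposition \ref{propcentroid}, applied with $\eta=h(X_t)$,
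\begin{equation}\label{gradbound}
\Tr\bigl(\nabla u_t^T\,L(Q,u_t)^{-1}\,\nabla u_t\bigr)\le\frac{J(Q,u_t)}{e^{2t}-1}\qquad\text{on }\MM .
\end{equation}
Put $F(t)=\int J(Q,u_t)\,d\mu$. Let $X_0$ have law $\mu$, fix $T>0$, and apply It\^o's formula to $J(Q,u_{T-s}(X_s))$. The process $u_{T-s}(X_s)$ is a martingale whose quadratic variation grows at rate $2\nabla u_{T-s}\nabla u_{T-s}^T$. Taking expectations and using \eqref{derJ} and \eqref{gradbound}, we get
$$
F'(t)=\int\Tr\bigl(\nabla u_t^T\,L(Q,u_t)^{-1}\,\nabla u_t\bigr)\,d\mu\le\frac{F(t)}{e^{2t}-1}.
$$
Thus $F(t)/\sqrt{1-e^{-2t}}$ is non-increasing. Letting $t\to\infty$ to identify its limit, we obtain
\begin{equation}\label{flow}
\int J(Q,P_th)\,d\mu\ \ge\ \sqrt{1-e^{-2t}}\ J\Bigl(Q,\int h\,d\mu\Bigr).
\end{equation}
Every measurable map from $\MM$ to $\Delta_k$ is an $L^1(\mu)$ limit of maps $h$ as above. Since $J$ is continuous, \eqref{flow} holds for all such maps and all $Q\ge0$. By \eqref{dual}, this gives \eqref{main2} when $f$ has finitely many values. By \eqref{lip} and the invariance of $\mu$, both sides of \eqref{main2} are continuous in $f\in L^2(\mu;\RR^m)$. So \eqref{main2} holds in general.

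\subsection{The limit of small noise}

We first note that if $Z$ is a standard Gaussian vector and $T$ is a linear map into $\RR^m$, then
\begin{equation}\label{linear}
\II(TZ)=\|T\|_1 .
\end{equation}
Indeed, let $T=\sum s_jy_jz_j^T$ be a singular value decomposition. For any coupling,
$$
\EE\langle G,TZ\rangle=\sum_js_j\,\EE\bigl[\langle G,y_j\rangle\langle Z,z_j\rangle\bigr]\le\sum_js_j ,
$$
with equality when $\langle G,y_j\rangle=\langle Z,z_j\rangle$ for all $j$.

Let $f$ be smooth and compactly supported, and start the diffusion at $x$. By It\^o's formula,
$$
\frac{f(X_t)-f(x)}{\sqrt{2t}}-\nabla f(x)\frac{W_t}{\sqrt t}\longrightarrow0\quad\text{in }L^2\text{ as }t\to0,
$$
and the $L^2$ norm of the first term is bounded uniformly in $x$ and in $t\le1$. By \eqref{lip} and \eqref{linear},
$$
\II\bigl(f_\#p_t(x,\cdot)\bigr)/\sqrt{2t}\longrightarrow\|\nabla f(x)\|_1 ,
$$
and the left side is uniformly bounded. Dividing \eqref{main2} by $\sqrt{2t}$ and letting $t\to0$ gives \eqref{main3} for such $f$.

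The general case follows by two standard approximations. Suppose first that $f\in L^2$ has bounded variation and compact support. Mollifying in charts with a partition of unity gives smooth compactly supported maps $f_j\to f$ in $L^2(\mu)$ with
$$
\limsup_j\int\|\nabla f_j\|_1\,d\mu\le\int\|\nabla f\|_1\,d\mu .
$$
This is the argument of \cite[Theorem 3.9]{AFP}, which uses only the convexity and homogeneity of the norm. So \eqref{main3} holds for $f$. If the support is not compact, multiply $f$ by cutoff functions $0\le\chi_r\le1$ with $\chi_r\to1$ and $|\nabla\chi_r|\le1/r$, which exist by completeness. This increases the left side of \eqref{main3} by at most $r^{-1}\int|f|\,d\mu$, and we let $r\to\infty$. Theorem \ref{thm2} is proved.

To obtain \eqref{main4}, take $f=\sum d_i\mathbf 1_{A_i}$. By the structure theorem for partitions of finite perimeter \cite[Section 4.4]{AFP}, the measure $\nabla f$ is carried by the interfaces $\partial^*A_i\cap\partial^*A_j$. There its density is $(d_i-d_j)\otimes n_{ij}$, where $n_{ij}$ is a unit normal. This rank-one map has nuclear norm $|d_i-d_j|$, so the left side of \eqref{main3} is $\Per_d(A)$. For the Laguerre partition, $f$ is a Brenier map, and equality holds as explained after Theorem \ref{thm2}.

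\subsection{The equality case}\label{subeq}

We return to Gauss space. Let $k=m+1$, let $d_1,\dots,d_k\in\RR^m$ be affinely independent, and let $f=d_i$ on $A_i$, where $\gamma(A_i)=v_i>0$. Put $Q=DD^T$, $L=L(Q,v)$ and $J=J(Q,v)$.

Suppose that equality holds in \eqref{main1} for some $0<\rho<1$. The expression \eqref{drift} is non-negative and continuous in $t$, so by \eqref{deficit} it vanishes at $t=0$. Thus
$$
\tau:=\Tr(M_0^TL^{-1}M_0)=J .
$$
Let $d_1',\dots,d_k'\in\RR^n$ be the rows of $D'=L^{-1}M_0$. We apply in turn \eqref{chain}, inequality \eqref{main4} for the points $d_i'$ and the Laguerre partition $B$ of the points $d_i$, and the Cauchy--Schwarz inequality:
$$
\tau\le J(D'D'^T,v)\le\sum_{i<j}\sigma_{ij}|d_i'-d_j'|\le\Bigl(\sum_{i<j}\sigma_{ij}|d_i-d_j|\Bigr)^{1/2}\Bigl(\sum_{i<j}\sigma_{ij}\frac{|d_i'-d_j'|^2}{|d_i-d_j|}\Bigr)^{1/2}.
$$
By \eqref{formL}, the last two sums are $\Tr(LQ)=J$ and $\Tr(LD'D'^T)=\tau$. So equality holds throughout. All $\sigma_{ij}$ are positive, so the ratio $|d_i'-d_j'|/|d_i-d_j|$ is constant, and it equals $1$ because $\tau=J$. Hence $D'D'^T=DD^T$. Since $D$ has rank $m$, it follows that $D'=DO$ with $OO^T=\mathrm{Id}_m$.

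Now take $a$ in \eqref{chain} to be the minimizer in the definition of $J(D'D'^T,v)$. Equality there means that, almost everywhere on $A_i$, the index $i$ maximizes $\langle d_j,Ox\rangle+a_j$. So $f(x)=\nabla\psi(Ox)$ with $\psi(y)=\max_j(\langle d_j,y\rangle+a_j)$. This completes the proof of Theorem \ref{thm1}.

Suppose next that equality holds in \eqref{main4}. Apply \eqref{main4} to the random partition $(A-W_\rho)/\sqrt{1-\rho}$, whose measures are $S_\rho$. By a change of variables, its weighted perimeter is
$$
\sqrt{1-\rho}\ \sum_{i<j}|d_i-d_j|\int_{\partial^*A_i\cap\partial^*A_j}F_\rho\,d\mathcal H^{n-1},
$$
where $F_\rho$ is the conditional density of $W_1$ given $\FF_\rho$. The expectation of $F_\rho(x)$ is the standard Gaussian density. Therefore
$$
\NN_\rho(f)=\EE J(Q,S_\rho)\le\sqrt{1-\rho}\ \Per_d(A)=\sqrt{1-\rho}\ J .
$$
So equality holds in \eqref{main1}, and $f$ is a Brenier map. This completes the proof of Corollary \ref{cor}. \hfill$\square$

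\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lemJ}}]
Continuity, non-negativity and homogeneity follow from \eqref{dual} with $D=Q^{1/2}$, together with \eqref{defI} and \eqref{lip}. Put $\Psi(Q,a)=\EE\max_i(\xi_Q+a)_i$. By Jensen's inequality,
$$
\Psi(Q,a)-\langle a,v\rangle\ge\max_ia_i-\langle a,v\rangle\ge(\min_iv_i)(\max_ia_i-\min_ia_i),
$$
so the infimum is attained for $v\in\Delta_k^\circ$.

For $Q>0$, the function $\Psi$ is the convolution of a Lipschitz function with a non-degenerate Gaussian density. It is therefore smooth, and it satisfies the heat equation $\nabla_Q\Psi=\frac12\nabla_a^2\Psi$. Write $Q=DD^T$ with $D$ of size $k\times(k-1)$, and let $B_i(a)$ be the polyhedra in \eqref{laguerre}. The derivative of $\Psi$ in a direction $z\in\Ec$ is $\sum z_i\gamma(B_i(a))$. Increasing $a_j$ by $\eps$ moves the facet $B_i\cap B_j$ into $B_i$ by the distance $\eps/|d_i-d_j|$. Hence $L:=\nabla_a^2\Psi$ is given by \eqref{formL}. Since $x\mapsto Dx$ is a bijection of $\RR^{k-1}$ onto $\Ec$, every such facet has positive area, and so $L>0$.

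The minimizer $a=a(Q,v)$ is determined by $\gamma(B_i(a))=v_i$. By the implicit function theorem it is smooth, with $\nabla_va=L^{-1}$. Differentiating the minimum gives $\nabla_vJ=-a$ and $\nabla_QJ=\frac12L$. Euler's identity for homogeneous functions then gives $J=\Tr(LQ)$. Finally, $B_i(a)-y=B_i(a+Dy)$. Differentiating the Gaussian measure of both sides at $y=0$ shows that $\int_{B_i}x\,d\gamma$ is the $i$-th row of $LD$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{propunique}}]
Fix $v\in\Delta_k^\circ$ and a partition with measures $v$ and matrix of first moments $M$. By \eqref{dS}, the covariance of $S_\rho$ is $\rho MM^T+o(\rho)$ as $\rho\to0$, and $\EE|S_\rho-v|^4=O(\rho^2)$. Taylor's formula gives
$$
\EE\,\phi(S_\rho)=\phi(v)-\frac\rho2\Tr(M^TKM)+o(\rho),\qquad K=-\nabla^2\phi(v).
$$
So the matrix $M^0=LD$ of the Laguerre partition maximizes $\Tr(M^TKM)$ among partitions with measures $v$.

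By Lyapunov's convexity theorem, the matrices $M$ of these partitions are exactly the matrices $\int h(x)x^Td\gamma$ with $h:\RR^{k-1}\to\Delta_k$ and $\int h\,d\gamma=v$. They form a convex set. Hence $M^0$ also maximizes the linear functional $\Tr(M^TD')$ on this set, where $D'=KM^0$. In other words, the Laguerre partition gives an optimal coupling for the rows $d_i'$ of $D'$. By duality, there is $a'$ such that the index $i$ maximizes $\langle d_j',x\rangle+a_j'$ on $B_i$.

The affine function $\langle d_i'-d_j',x\rangle+a_i'-a_j'$ therefore vanishes on the facet $B_i\cap B_j$ and is non-negative on $B_i$. Thus $d_i'-d_j'=c_{ij}(d_i-d_j)$ with $c_{ij}\ge0$. Summing around each triangle and using affine independence shows that all the $c_{ij}$ equal one number $c$. So $KLD=cD$. The columns of $D$ span $\Ec$, so $K=cL^{-1}$.

We have shown that $\nabla^2\phi=c(v)\nabla_v^2J$ on $\Delta_k^\circ$, where $c\ge0$ is necessarily $C^1$. The third derivatives of $\phi$ and of $J$ are symmetric, and $\nabla_v^2J$ is invertible. This gives $(\partial_yc)\,z=(\partial_zc)\,y$ for all $y,z\in\Ec$. Since $\dim\Ec\ge2$, the function $c$ is constant, and $\phi-cJ(DD^T,\cdot)$ is affine.
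\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BL} D. Bakry and M. Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996).

\bibitem{Bor1} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975).

\bibitem{Bor2} C. Borell, Geometric bounds on the Ornstein--Uhlenbeck velocity process, \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985).

\bibitem{Br} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{CE} D. Cordero-Erausquin, On matrix-valued log-concavity and related Pr\'ekopa and Brascamp--Lieb inequalities, \emph{Adv. Math.} 351 (2019).

\bibitem{Crit} \emph{The critical case of the spherical and Euclidean multi-bubble inequalities}, preprint, arXiv:2612.13811 (2026).

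\bibitem{El} R. Eldan, A two-sided estimate for the Gaussian noise stability deficit, \emph{Invent. Math.} 201 (2015).

\bibitem{EL} K. D. Elworthy and X.-M. Li, Formulae for the derivatives of heat semigroups, \emph{J. Funct. Anal.} 125 (1994).

\bibitem{He} S. Heilman, Sharp hardness for MAX-3-CUT and Quantum MAX-CUT, arXiv:2608.00333 (2026).

\bibitem{HMN} S. Heilman, E. Mossel and J. Neeman, Standard simplices and pluralities are not the most noise stable, \emph{Israel J. Math.} 213 (2016).

\bibitem{IM} M. Isaksson and E. Mossel, Maximally stable Gaussian partitions with discrete applications, \emph{Israel J. Math.} 189 (2012).

\bibitem{La} G. Lawlor, Double bubbles for immiscible fluids in $\RR^n$, \emph{J. Geom. Anal.} 24 (2014).

\bibitem{LM} G. Lawlor and F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, \emph{Pacific J. Math.} 166 (1994).

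\bibitem{MN} E. Milman and J. Neeman, The Gaussian double-bubble and multi-bubble conjectures, \emph{Ann. of Math.} 195 (2022).

\bibitem{MX} E. Milman and B. Xu, Standard bubbles (and other M\"obius-flat partitions) on model spaces are stable, preprint (2025).

\bibitem{MoN} E. Mossel and J. Neeman, Robust optimality of Gaussian noise stability, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{Mu} A. Mulgund, Stochastic domination of Gaussian maxima: a resolution of the Weak Simplex Conjecture, arXiv:2607.14087 (2026).

\bibitem{Ra} H. Raufi, Log concavity for matrix-valued functions and a matrix-valued Pr\'ekopa theorem, preprint (2013).

\bibitem{ST} V. N. Sudakov and B. S. Tsirelson, Extremal properties of half-spaces for spherically invariant measures, \emph{Zap. Nauchn. Sem. LOMI} 41 (1974).

\bibitem{Vi} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

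\bibitem{Wa} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds}, World Scientific, 2014.

\end{thebibliography}

\end{document}
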